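\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assum}{Assumption}
\def\mn{\medskip\noindent}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TL{\mathbb{T}_L}
\def\LL{\mathcal{L}}

\begin{document}

\title{A Short Proof of the ODE Limit\\ for Evolutionary Games on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cox and Durrett showed that in an evolutionary game with selection strength $w$, on a torus with $N$ points in $d\ge 3$, the strategy frequencies converge to the solution of an ODE when $N^{-1}\ll w\ll N^{-2/d}$. We give a short proof of their theorem, for all finite range voter model perturbations. A small explicit correction to the density produces a function whose drift is asymptotically the right side of the ODE in every configuration. The inequalities of Doob and Gronwall then finish the proof, and no dual for the perturbed process is needed. The same function gives Tarnita's formula for the stationary distribution with mutation, and persistence for time $\exp(cNw)$ near a stable fixed point.
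\end{abstract}

\section{Introduction}

Let $\TL=(\ZZ \bmod L)^d$ with $d\ge 3$, and let $N=L^d$. Each site $x\in\TL$ holds a strategy $\xi(x)\in S=\{1,\ldots,n\}$. Sites interact through a kernel $p$.

\begin{assum}\label{pass}
$p$ is a probability distribution on $\ZZ^d$ with $p(0)=0$, whose support is finite and generates the group $\ZZ^d$.
\end{assum}

\noindent
For games we also take $p(y)=p(-y)$. Given a payoff matrix $G$ and a small $w>0$, the fitness of $x$ is $\psi(x)=1+w\sum_y p(y)G_{\xi(x),\xi(x+y)}$. It can drive the evolution in two ways.

\mn
{\bf Birth-Death Dynamics.} The strategy at $x$ is copied to $x+y$ at rate $p(y)\psi(x)$.

\mn
{\bf Death-Birth Dynamics.} At rate 1, site $x$ adopts the strategy at $x+y$, where $y$ is drawn with weight $p(y)\psi(x+y)$.

\medskip
The main result of Cox and Durrett \cite[Theorem 6]{CD} is that if $N^{-1}\ll w\ll N^{-2/d}$, then on the time scale $1/w$ the frequencies follow an ODE $du/dt=\phi(u)$. (All limits are as $L\to\infty$, and $a\ll b$ means $a/b\to0$.) From it they deduce \cite[Theorem 7]{CD} a formula of Tarnita, Wage, and Nowak \cite{TWN}: with mutation, the equilibrium frequency of strategy $k$ is pushed above $1/n$ when
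\begin{equation}\label{TF}
\alpha_1(\hat G_{k,*}-\hat G)+\alpha_2(G_{k,k}-\hat G_{*,*})+\alpha_3(\hat G_{k,*}-\hat G_{*,k})>0 .
\end{equation}
Here $\hat G_{k,*}$, $\hat G_{*,k}$, $\hat G_{*,*}$, and $\hat G$ are the averages of row $k$, column $k$, the diagonal, and the whole matrix, and the $\alpha_i$ do not depend on $G$. We will reprove both theorems. The results in \cite{CD} for $w\gg N^{-2/d}$ are not considered here.

The proof in \cite{CD} follows Cox, Durrett, and Perkins \cite{CDP}. It builds a branching and coalescing dual for the perturbed process, keeps the dual particles apart between branchings, obtains convergence of the mean by induction over the branchings, identifies the limit, and bounds the variance. Huo and Durrett \cite{HD} and Agarwal, Simper, and Durrett \cite{ASD} use the same method for the latent voter and $q$-voter models. To prove persistence, they also switch off the perturbation during a window longer than the mixing time, and control the fluctuations of the drift through cluster size estimates. Chen \cite{Chen} treats Death-Birth updating on much more general graphs, and also finds Gaussian fluctuations. That proof combines a semimartingale decomposition with Duhamel's principle, decorrelation of meeting times, and path regularity of the densities.

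The difficulty in all of this work is that the drift $w\bar F$ of the density $U$ is not a function of $U$. We avoid it by replacing $U$ with
$$
V=U+w\int_0^T P_t\bar F\,dt,\qquad L^2\ll T\ll 1/w,
$$
where $P_t$ is the voter model semigroup. To leading order the drift of $V$ is $wP_T\bar F$, and this is close to $w\phi(U)$ in \emph{every} configuration. So we never have to show that the perturbed process is near a local equilibrium. We need only one expected value for the unperturbed voter model, and it involves a fixed number of random walks.

Adding a corrector is a classical device in averaging, see Kurtz \cite{K73}, and Luczak and Norris \cite{LN} use it for fluid limits of Markov chains. The martingale and Gronwall argument goes back to Kurtz \cite{K70}, see also \cite{DN}. Comparison with the voter model over an intermediate time appears in \cite{HD,ASD,Chen}. Our random walk estimates are standard, and versions of them are in \cite{Cox} and \cite[Section 10.1]{CD}. Our contribution is to observe that this particular corrector has uniformly small single-site increments, which makes the rest of the machinery unnecessary.

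Sections 2 and 3 introduce the voter model and its perturbations. Section 4 states the results. The ODE limit is proved in Section 5, and the two further results in Sections 6 and 7.

\section{Voter model}

In the voter model, on $\ZZ^d$ or on $\TL$, site $x$ flips to state $j$ at rate
$$
f_j(x,\xi)=\sum_y p(y)1(\xi(x+y)=j).
$$
The only fact about it that we quote is duality \cite{HL}, \cite[Chapter V]{Lig}. If the voter model starts from $\xi$ and $A$ is a finite set of sites, then
\begin{equation}\label{dual}
(\xi_t(a):a\in A)\ \overset{d}{=}\ (\xi(\zeta^a_t):a\in A),
\end{equation}
where the $\zeta^a$ are coalescing rate 1 random walks with step distribution $p$ and $\zeta^a_0=a$. This comes from tracing each opinion backward in time, and holds for any number of states.

We use the usual construction of coalescing walks. Order $A\subset\ZZ^d$, and let $W^a$, $a\in A$, be independent rate 1 walks on $\ZZ^d$ with $W^a_0=a$. Particle $a$ begins by following $W^a$. When two groups of particles meet, both go on with whichever of their two walks has the smaller index. If $\ell_t(a)$ is the index of the walk that particle $a$ follows at time $t$, then $\zeta^a_t=W^{\ell_t(a)}_t$. Indices can only decrease, so $\ell_t$ is eventually equal to a limit $\ell_\infty$. Reading the same walks modulo $L$ gives coalescing walks on $\TL$, whose indices we call $\ell^L_t$.

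Let $u$ be a probability vector on $S$, and let $\sigma_a$, $a\in A$, be i.i.d.\ with law $u$ and independent of the walks. Start the voter model on $\ZZ^d$ from the product measure with marginal $u$. By \eqref{dual}, its values on $A$ at time $t$ have the law of $(\sigma_{\ell_t(a)}:a\in A)$. Hence it converges to an equilibrium $\nu_u$, and a function $F$ of the coordinates in $A$ has $\nu_u$-mean
\begin{equation}\label{nu}
\langle F\rangle_u=EF(\sigma_{\ell_\infty(a)}:a\in A).
\end{equation}
In particular $\langle F\rangle_u$ is a polynomial in $u$.

\section{Voter model perturbations}

From now on $\xi_t$ is the Markov chain on $S^{\TL}$ in which site $x$ flips from $i$ to $j\ne i$ at rate
$$
f_j(x,\xi)+w\,h^w_{i,j}(x,\xi)+\mu/n .
$$
The last term is mutation: at rate $\mu\ge0$ each site picks a uniformly random strategy. The $h^w_{i,j}$ may have either sign, provided $f_j+wh^w_{i,j}\ge0$.

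\begin{assum}\label{hass}
There is a finite set $A\subset\ZZ^d$ containing $0$ such that $h^w_{i,j}(x,\xi)$ is a function of $(\xi(x+a):a\in A)$. This function does not depend on $x$ or $L$, and converges to a limit $h_{i,j}$ as $w\to0$.
\end{assum}

\noindent
Our assumptions cover those of \cite{CD}, where $w$ is also written $\epsilon^2$ and irreducibility of $p$ is imposed in Section 10.1. The reaction term is $\phi(u)=\langle F\rangle_u$, where $F=(F_1,\ldots,F_n)$ is given by
$$
F_k(\xi)=\sum_{j\ne k}\big[1(\xi(0)=j)h_{j,k}(0,\xi)-1(\xi(0)=k)h_{k,j}(0,\xi)\big].
$$
It is a polynomial, so it is Lipschitz on the simplex of probability vectors.

Both games satisfy Assumption \ref{hass}. To see this, let
$$
b_j=\sum_{y,z}p(y)p(z)1(\xi(y)=j)G_{j,\xi(y+z)},\qquad B=\sum_j b_j,
$$
and abbreviate $f_j=f_j(0,\xi)$.

\mn
{\bf Birth-Death Dynamics.} The origin flips to $j$ at rate $f_j+wb_j$. Thus $h_{i,j}=b_j$ and $F_k=b_k-1(\xi(0)=k)B$.

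\mn
{\bf Death-Birth Dynamics.} The origin flips to $j$ at rate $(f_j+wb_j)/(1+wB)$. Thus $h_{i,j}=b_j-f_jB$ and $F_k=b_k-f_kB$.

\section{Results for the torus}

Assumptions \ref{pass} and \ref{hass} are in force throughout. Let $U=(U_1,\ldots,U_n)$ be the vector of densities,
$$
U_k(\xi)=\frac1N\sum_{x\in\TL}1(\xi(x)=k).
$$

\subsection{ODE limit}

The first result is Theorem 6 of \cite{CD}. Note that $N^{-2/d}=L^{-2}$.

\begin{theorem}\label{ode}
Let $\mu=0$ and $N^{-1}\ll w\ll N^{-2/d}$. Suppose that $U(\xi_0)\to u_0$ in probability, and let $u(t)$ solve $du/dt=\phi(u)$ with $u(0)=u_0$. Then for every $\tau<\infty$,
$$
\sup_{t\le\tau}|U(\xi_{t/w})-u(t)|\to0\quad\hbox{in probability.}
$$
\end{theorem}

\subsection{Tarnita's formula}

When $\mu>0$ the chain is irreducible, so it has a unique stationary distribution. Let $\bar u=(1/n,\ldots,1/n)$.

\begin{theorem}\label{tar}
Let $N^{-1}\ll w\ll\mu\ll N^{-2/d}$. Under the stationary distribution,
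$$
\frac{\mu}{w}(EU-\bar u)\to\phi(\bar u).
$$
If also $\mu\ll Nw^2$, then $(\mu/w)(U-\bar u)\to\phi(\bar u)$ in mean square.
\end{theorem}

\noindent
So selection favors strategy $k$, at the leading order $w/\mu$, if and only if $\phi_k(\bar u)>0$. This is Theorem 7 of \cite{CD}, with explicit bounds in place of the condition that $\mu/w\to\infty$ slowly enough. As in \cite{CD}, the sign of the lower order shift is not determined when $\phi_k(\bar u)=0$.

To recover \eqref{TF}, let $v_1,v_2,v_3$ be independent with law $p$, and put $y=v_2$ and $z=v_2+v_3$. Put $x=0$ for Birth-Death and $x=v_1$ for Death-Birth updating. In both cases the formulas of Section 3 read
$$
F_k(\xi)=E\big[\{1(\xi(y)=k)-1(\xi(x)=k)\}\,G_{\xi(y),\xi(z)}\big].
$$
Now apply \eqref{nu} to the walks from $x,y,z$. There is no contribution if those from $x$ and $y$ coalesce. Let $\alpha_1$, $\alpha_2$, $\alpha_3$ be the probabilities that the final groups are, respectively,
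$$
\{x\},\{y\},\{z\};\qquad \{x\},\{y,z\};\qquad \{y\},\{x,z\}.
$$
These cases contribute the three terms of \eqref{TF}, each divided by $n$. Hence $n\phi_k(\bar u)$ is the left side of \eqref{TF}.

\subsection{Persistence}

\begin{theorem}\label{pers}
In the setting of Theorem \ref{ode}, suppose that $u(t)\to\rho$, where $\rho$ is an asymptotically stable fixed point of the ODE on the simplex. For each $\delta>0$ there are $c>0$ and $t_0<\infty$ such that
$$
P\big(|U(\xi_{t/w})-\rho|\le\delta\hbox{ for all }t_0\le t\le e^{cNw}\big)\to1 .
$$
\end{theorem}

\noindent
For the $q$-voter model in $d=3$ with $q=1-w$, $w\sim CN^{-a}$, and $2/3<a<1$, it is shown in \cite{ASD} that density $1/2$ is attracting for the ODE and persists for any polynomial time. Persistence for time $\exp(N^\beta)$, for some $\beta>0$, is conjectured there. Together with their computation of $\phi$, Theorem \ref{pers} gives this for every $\beta<1-a$.

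\section{Proof of Theorem \ref{ode}}

Below, $C$ denotes constants that do not depend on $L$, $t$, or $\xi$, and all $o(\cdot)$ and $O(\cdot)$ terms are uniform in $\xi$. We take $L$ large enough that $A\subset(-L/2,L/2)^d$. Mutation is allowed for now, for use in Section 6.

Let $\xi^{x,j}$ be $\xi$ with the value at $x$ changed to $j$. The generator is $\LL=\LL_0+w\LL_1+\mu\LL_2$, where
$$
\LL_m g(\xi)=\sum_{x}\sum_{j\ne\xi(x)}c_m(x,j,\xi)\,[g(\xi^{x,j})-g(\xi)]
$$
with the bounded coefficients $c_0=f_j(x,\xi)$, $c_1=h^w_{\xi(x),j}(x,\xi)$, and $c_2=1/n$. Let $P_t=e^{t\LL_0}$ be the voter semigroup on $\TL$, and put
$$
\bar F(\xi)=\frac1N\sum_{x\in\TL}F(\xi(x+a):a\in A).
$$
Since $\sum_xf_k(x,\xi)=NU_k(\xi)$, the definitions give, as $w\to0$,
\begin{equation}\label{LU}
\LL_0U=0,\qquad \LL_1U=\bar F+o(1),\qquad \LL_2U=\bar u-U .
\end{equation}

We need two lemmas, both about the unperturbed voter model. They are proved in Section \ref{sec:lem}.

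\begin{lemma}\label{lip}
For all $t,\xi,z,j$ we have $|P_t\bar F(\xi^{z,j})-P_t\bar F(\xi)|\le C/N$.
\end{lemma}

\begin{lemma}\label{mix}
If $L^2\ll T\ll N$, then $P_T\bar F=\phi(U)+o(1)$.
\end{lemma}

Suppose that $w+\mu\ll L^{-2}$. Since $d\ge3$, we can choose $T$ with $L^2\ll T\ll N$ and $(w+\mu)T\to0$. Define
$$
V=U+wH,\qquad H=\int_0^TP_t\bar F\,dt .
$$

\begin{prop}\label{cor}
{\rm(a)} $|V-U|\le CwT$.

\noindent
{\rm(b)} Changing one site changes $V$ by at most $C/N$.

\noindent
{\rm(c)} $\LL V=w\phi(U)+\mu(\bar u-U)+o(w)$.
\end{prop}

\begin{proof}
Part (a) holds because $F$ is bounded. By Lemma \ref{lip}, changing one site changes $H$ by at most $CT/N$. This gives (b), and also $|\LL_1H|+|\LL_2H|\le CT$. Since $\LL_0P_t\bar F=\frac{d}{dt}P_t\bar F$, we have $\LL_0H=P_T\bar F-\bar F$. Using \eqref{LU},
$$
\LL V=w\bar F+\mu(\bar u-U)+o(w)+w(P_T\bar F-\bar F)+O(w(w+\mu)T).
$$
The two terms $w\bar F$ cancel, and Lemma \ref{mix} gives (c).
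\end{proof}

\begin{proof}[Proof of Theorem \ref{ode}]
Consider the martingale
$$
M_t=V(\xi_{t/w})-V(\xi_0)-\int_0^{t/w}\LL V(\xi_s)\,ds .
$$
The chain jumps at total rate at most $CN$, and by (b) each jump changes $V$ by at most $C/N$. Doob's inequality therefore gives
$$
E\sup_{t\le\tau}|M_t|^2\le 4E|M_\tau|^2\le \frac{C\tau}{Nw}\to0 .
$$
Let $X_t=U(\xi_{t/w})$. By (a) and (c) with $\mu=0$, uniformly for $t\le\tau$,
$$
X_t=X_0+\int_0^t\phi(X_s)\,ds+M_t+o(1).
$$
Extend $\phi$ from the simplex to a function on $\RR^n$ with Lipschitz constant $K<\infty$, so that $u(t)$ is defined for all $t$. By Gronwall's inequality,
\begin{equation}\label{gron}
\sup_{t\le\tau}|X_t-u(t)|\le e^{K\tau}\Big(|X_0-u_0|+\sup_{t\le\tau}|M_t|+o(1)\Big).
\end{equation}
The right side tends to 0 in probability. In particular $u(t)$ stays in the simplex, so the choice of extension does not matter.
\end{proof}

\subsection{Proofs of the two lemmas}\label{sec:lem}

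\begin{proof}[Proof of Lemma \ref{lip}]
Let $\zeta^a$, $a\in A$, be coalescing walks on $\TL$. By \eqref{dual} and translation invariance,
$$
P_t\bar F(\xi)=E\,\frac1N\sum_{x\in\TL}F\big(\xi(x+\zeta^a_t):a\in A\big).
$$
For each realization of the walks, $\xi(z)$ enters only the terms with $x=z-\zeta^a_t$ for some $a$. There are at most $|A|$ of these, so $C=2|A|\max|F|$ works.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mix}]
Write $\equiv$ for equality modulo $L$. We first show that a rate 1 walk $W$ with steps $p$ and any starting point satisfies
\begin{equation}\label{heat}
|P(W_t\equiv x)-1/N|\le Ct^{-d/2}\qquad\hbox{for all $x$ and all $t>0$.}
\end{equation}
By Assumption \ref{pass}, the function $\sum_zp(z)(1-\cos(\theta\cdot z))$ on $[-\pi,\pi]^d$ vanishes only at $\theta=0$, where its Hessian is positive definite. It is therefore at least $c|\theta|^2$ for some $c>0$, and $|Ee^{i\theta\cdot W_t}|\le e^{-ct|\theta|^2}$. Fourier inversion on $\TL$, followed by comparison with a Gaussian integral, bounds the left side of \eqref{heat} by
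$$
\frac1N\sum_{y\in\ZZ^d\setminus\{0\}}e^{-ct|2\pi y/L|^2}\le\frac CN\,(t/L^2)^{-d/2}=Ct^{-d/2}.
$$

Translations commute with $P_T$ and preserve $U$, so it is enough to prove that $P_TF=\phi(U)+o(1)$. We use the construction of Section 2, and set $s=\sqrt L$.

\mn
(i) \emph{Up to time $s$ the walks do not see the torus.} The total distance they travel by time $s$ has mean $O(\sqrt L)$. So with probability tending to 1 they all stay in $(-L/2,L/2)^d$, and then $\ell^L_s=\ell_s$. Also $P(\ell_s\ne\ell_\infty)\to0$, because $s\to\infty$.

\mn
(ii) \emph{There is no coalescence during $[s,T]$.} Let $a\ne b$. When $W^a$ and $W^b$ meet, both stay put for the next unit of time with probability $e^{-2}$. By the strong Markov property, independence, and \eqref{heat},
\begin{align*}
P(W^a_t\equiv W^b_t\hbox{ for some }t\in[s,T])&\le e^2\int_s^{T+1}P(W^a_t\equiv W^b_t)\,dt\\
&\le e^2\int_s^{T+1}\big(N^{-1}+Ct^{-d/2}\big)\,dt .
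\end{align*}
This tends to 0, since $T\ll N$ and $d\ge3$. With (i), it gives $P(\ell^L_T\ne\ell_s)\to0$.

\mn
(iii) \emph{At time $T$ the walks are nearly uniform.} Condition on the walks up to time $s$, which determine $\ell_s$. The points $W^a_T \bmod L$ are then independent. By \eqref{heat}, each is within total variation distance $CN(T-s)^{-d/2}$ of uniform, and this tends to 0 since $T\gg L^2$. The value of $\xi$ at a uniform site has law $U(\xi)$.

\medskip
Let the $\sigma_a$ be i.i.d.\ with law $U(\xi)$ and independent of the walks. Using \eqref{dual} with (ii), then (iii), and then (i) with \eqref{nu}, we get
\begin{align*}
P_TF(\xi)&=EF\big(\xi(W^{\ell_s(a)}_T \bmod L):a\in A\big)+o(1)\\
&=EF(\sigma_{\ell_s(a)}:a\in A)+o(1)\\
&=\phi(U(\xi))+o(1).
\end{align*}
The error bounds do not depend on $\xi$, so the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{tar}}

Here $E$ is expectation under the stationary distribution, so $E\LL g=0$ for every function $g$. Suppose that $g$ is $\RR^n$-valued, changes by at most $C/N$ when one site changes, and satisfies $\LL g=-\mu g+wR$. Then
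$$
\LL|g|^2\le 2g\cdot\LL g+\frac CN\le-\mu|g|^2+\frac{w^2}{\mu}|R|^2+\frac CN .
$$
Taking expectations of $\LL g$ and $\LL|g|^2$ gives
\begin{equation}\label{stat}
Eg=\frac w\mu ER,\qquad E|g|^2\le\frac{w^2}{\mu^2}E|R|^2+\frac{C}{N\mu}.
\end{equation}

First take $g=U-\bar u$. By \eqref{LU}, $R=\LL_1U$, which is bounded. Hence $E|U-\bar u|^2\to0$.

Next take $g=V-\bar u-(w/\mu)\phi(\bar u)$. By Proposition \ref{cor},
$$
R=\phi(U)-\phi(\bar u)+\frac\mu w(V-U)+o(1),\qquad \frac\mu w|V-U|\le C\mu T\to0 .
$$
Since $\phi$ is Lipschitz, the first step shows that $E|R|^2\to0$. Now \eqref{stat} gives $(\mu/w)Eg\to0$, and also $(\mu/w)^2E|g|^2\to0$ if $\mu\ll Nw^2$. Both conclusions follow, because $(\mu/w)g=(\mu/w)(U-\bar u)-\phi(\bar u)+o(1)$. \qed

\section{Proof of Theorem \ref{pers}}

We replace Doob's inequality in Section 5 by an exponential bound. For a coordinate $V_k$ and $|\theta|\le N$, Proposition \ref{cor}(b) and Taylor's formula give
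$$
e^{-\theta V_k}\LL e^{\theta V_k}\le\theta\LL V_k+C\theta^2/N .
$$
For any $g>0$, the process $g(\xi_t)\exp(-\int_0^t(\LL g/g)(\xi_s)\,ds)$ is a martingale. Take $g=e^{\theta V_k}$ with $\theta=\pm rNw/(2C\tau)$, where $r>0$ is fixed; this is allowed for large $L$. The maximal inequality shows that the $k$th coordinate of $M$ satisfies
$$
P\Big(\sup_{t\le\tau}|M^k_t|>r\Big)\le2\exp\Big(-|\theta|r+\frac{C\theta^2\tau}{Nw}\Big)=2\exp\Big(-\frac{r^2Nw}{4C\tau}\Big).
$$
Combining this with \eqref{gron} gives the following.

\mn
$(*)$ For all $\eta,\tau>0$ there is a $c>0$ such that, for large $L$ and every initial configuration, with probability at least $1-2ne^{-2cNw}$ the path $X_t$, $t\le\tau$, stays within $\eta$ of the solution of the ODE started from $X_0$.

\medskip
By asymptotic stability we can choose $\eta<\delta/2$ and $\tau\ge1$ so that solutions starting within $2\eta$ of $\rho$ stay within $\delta/2$ of $\rho$, and are within $\eta$ of $\rho$ at time $\tau$. Choose $t_0$ with $|u(t_0)-\rho|<\eta$. By Theorem \ref{ode}, $|X_{t_0}-\rho|\le2\eta$ with probability tending to 1.

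Now apply $(*)$ and the Markov property on $\lceil e^{cNw}\rceil$ successive intervals of length $\tau$, starting at $t_0$. As long as the event in $(*)$ occurs, $X$ stays within $\delta$ of $\rho$ and ends the interval within $2\eta$ of $\rho$. The probability of a failure is at most $2n\lceil e^{cNw}\rceil e^{-2cNw}$, which tends to 0. \qed

\end{document}
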